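# A short proof of Gournay's interpolation theorem for pseudoholomorphic cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gournay glued a periodic chain of $J$-holomorphic spheres into a $J$-holomorphic cylinder with prescribed values on a lattice. We write the equation for the cylinder on the Banach space of the *unglued* chain, in such a way that it is a Lipschitz-small perturbation of the equation for the chain. The theorem then follows from one elementary estimate and Newton iteration.

## 1. Introduction

### Known results

Following Gromov's lattice interpolation for holomorphic maps [Gro], Gournay [G, Theorems 1.1 and 4.1] considered a cycle of $J$-holomorphic spheres, with $J$ of class $C^2$. He constructed cylinders that follow the cycle and take prescribed values on a lattice. On a neck of size $r$ they have the expansion $ax+br^2/x+O(r^{1+\varepsilon})$, for $\varepsilon<1/3$.

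His is the only proof I know. It refines the standard gluing method ([MS, Ch. 10], [S2], [P, App. B]). It uses metrics and logarithmic cutoffs depending on $r$, Sobolev constants uniform in $r$, intermediate curves and a spliced approximate right inverse. It also needs an auxiliary almost complex structure that is constant near the nodes. The construction is made for two spheres, then for infinitely many, then with point constraints.

For rationally connected projective manifolds there are now general approximation and interpolation theorems [DGX]. They do not cover non-integrable $J$.

### What is new

The proof below uses none of the devices just listed and cites no gluing theorem. It involves no Sobolev norm on the glued surface and inverts no operator there. The new point is a choice of glued equation $F_{\mathbf r}=0$, on a fixed Banach space, such that
$$\operatorname{Lip}(F_{\mathbf r}-F_0)\to0\qquad\text{as the neck sizes tend to }0,$$
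where $F_0=0$ is the equation of the nodal chain.

The proof also gives somewhat more. The glued map is described up to $O(r^{1+\varepsilon})$ for every $\varepsilon<1$, and non-tangency at the nodes is needed only for the statement about fibres.

Several ingredients have precedents.

- Adding the two branches on the neck is Gournay's approximate solution. Here it is the form of the exact solution.
- Splitting a gluing problem into coupled equations on the pieces is familiar from [DK, §7.2] and [HT].
- Imposing a linear equation on the unused part of the domain resembles the filled sections of [HWZ].
- Sikorav [S2, §3.3] cuts sharply at the middle of the neck to invert the standard $\bar\partial$ on an annulus.

### Two necessary corrections

Read literally, [G, Theorem 4.1] is false in two respects, as we prove in §4.

1. It assumes transversality at the nodes and at the marked points separately, and [G, Lemma 4.3] asserts that joint transversality follows. It does not, and the conclusion can fail. We assume the joint condition, (T) below, which is what the proof in [G] works from.
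2. Its closeness estimate R3 omits a term that has size $r$ in the middle of a neck.

With these corrections we prove the whole theorem.

## 2. Statement

Let $M$ be a smooth manifold with an almost complex structure $J$ of class $C^2$. A *chain* is a sequence $f=(f_j)_{j\in\mathbb Z}$ of maps $\mathbb P^1\to M$ with $f_{j-1}(\infty)=f_j(0)$. Fix a $J$-holomorphic chain $u$ with $u_{j+N}=u_j$. Fix $z_*\in\mathbb C^*$ and put $m_*=u_0(z_*)$.

Let $D_j$ be the linearized Cauchy–Riemann operator at $u_j$. The transversality hypothesis is the following.

> **(T)** Each $D_j$ is onto. For all bounded sequences $e_j\in T_{u_j(0)}M$ and $w_k\in T_{m_*}M$, there is a bounded sequence $\xi_j\in\ker D_j$ with
> $$\xi_j(0)-\xi_{j-1}(\infty)=e_j,\qquad \xi_{Nk}(z_*)=w_k .$$

Without the conditions at $z_*$, this is the *regularity* of [G, Definition 3.6] at the chain $u$.

**Nearby chains.** Fix a chart about each of the finitely many nodes $u_j(0)$, and a Riemannian metric that is Euclidean in these charts near the nodes. Fix $\varepsilon\in(0,1)$ and put $p=2/\varepsilon>2$. Let $X$ be the Banach space of sequences $\xi_j\in W^{1,p}(\mathbb P^1,u_j^*TM)$ with
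$$\xi_{j-1}(\infty)=\xi_j(0),\qquad \|\xi\|=\sup_j\|\xi_j\|_{W^{1,p}}<\infty .$$
A small $\xi\in X$ defines a chain $f=\exp_u\xi$. We write $\|f-u\|$ for $\|\xi\|$.

**The cylinder.** Let $\mathbf r=(r_j)$ be positive numbers with $r=\sup r_j<1$. Define coordinates on $\mathbb C^*$ by $z_0=z$ and $z_j=r_j^2z_{j-1}$. The annuli
$$A_j=\{r_j\le|z_j|\le 1/r_{j+1}\}$$
tile $\mathbb C^*$, and $z_j$ identifies $A_j$ with the $j$-th sphere minus two discs. Let $t_k\in\mathbb C^*$ be the point where $z_{Nk}=z_*$.

At the $j$-th node we always write
$$x=z_j,\quad y=1/z_{j-1},\quad f^+(x)=f_j(x),\quad f^-(y)=f_{j-1}(1/y),\quad q=f^+(0)=f^-(0).$$
On $\mathbb C^*$ we have $xy=r_j^2$.

**Theorem.** *Assume* (T). *There are constants $\eta,\rho,C>0$ with the following properties.*

**(A)** *Let $m_k\in M$, $k\in\mathbb Z$, satisfy $\delta:=\sup_k d(m_k,m_*)\le\eta/C$. Then there is a $J$-holomorphic chain $f$ with $f_{Nk}(z_*)=m_k$ for all $k$ and $\|f-u\|\le C\delta$.*

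**(B)** *For every $J$-holomorphic chain $f$ with $\|f-u\|\le\eta$ and every $\mathbf r$ with $r\le\eta$, there is a $J$-holomorphic map $v:\mathbb C^*\to M$ such that*
$$v(t_k)=f_{Nk}(z_*)\quad\text{for all }k,\tag{1}$$
$$|v-(f^+(x)+f^-(y)-q)|\le Cr^{1+\varepsilon}\quad\text{on each neck }\{|x|,|y|\le\rho\},\tag{2}$$
$$d(v,f_j(z_j))\le C\big(r^{1+\varepsilon}+r_j^2/|z_j|+r_{j+1}^2|z_j|\big)\quad\text{on each }A_j.\tag{3}$$

**(C)** *Suppose that $u$ is injective on the nodal cycle of $N$ spheres, and that at each node the derivatives $a,b$ of $u^+,u^-$ at $0$ are linearly independent over $\mathbb C$. For every $\theta>0$ there is $\eta'>0$ such that the following holds in* (B). *If all $r_j=r\le\eta'$, $\|f-u\|\le\eta'$, and $d(f_j(0),u_j(0))\le\eta' r$ for all $j$, then*
$$v(z')=v(z)\ \Longrightarrow\ |r^{2Nk}z'/z-1|<\theta\ \text{ for some }k\in\mathbb Z .$$
*Without the condition on $f_j(0)$, the point $z'$ is still within $\theta$ of $r^{2N\mathbb Z}z$ in the metric that is the round metric of $z_j$ on each $A_j$.*

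### How this contains Gournay's theorem

In [G, Theorem 4.1] the neighbourhood $V$ of allowed values $m_k$ is chosen after $\mathbf r$. For small $r$, let $V$ be the ball of radius $r^{1+\varepsilon}$ about $m_*$, and apply (A) and then (B). Since $\|f-u\|\le Cr^{1+\varepsilon}$, estimates (2) and (3) hold with $u$ in place of $f$.

- His R1 is $v(t_k)=m_k$.
- On $\{|x|,|y|\le r_j^{2/3}\}$, (2) and Taylor's formula give $v=u_j(0)+ax+br_j^2/x+O(r^{1+\varepsilon})$ for $\varepsilon\le1/3$. This is R2, including the endpoint $1/3$.
- Outside these annuli, (3) gives $d(v,u_j(z_j))=O(r^{1+\varepsilon})$ for $\varepsilon\le 1/3$. This is R3. Inside them, (3) is the corrected R3.
- Part (C) applies for small $r$ and gives the last assertion of [G, Theorem 1.1].

If all $r_j=r$, identify $\mathbb C/\mathbb Z$ with $\mathbb C^*$ by $z=e^{-2\pi i\zeta}$. The points $t_k$ then form a lattice $\zeta_0+iN\tau\mathbb Z$, with $\tau=\pi^{-1}\log(1/r)$. In [G] the axial coordinate is rescaled so that $\tau=1$.

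Parts (A) and (B) also give interpolation in a neighbourhood independent of $\mathbf r$. Moreover, (B) accepts any nearby holomorphic chain. If only the spheres $u_{Nk}$ are moved, with their nodes fixed, then the error caused by $m_k$ is confined to $A_{Nk}$, and the node condition in (C) is automatic.

## 3. Proof

We use the open mapping theorem, Morrey's embedding $W^{1,p}\subset C^{0,\alpha}$ with $\alpha=1-2/p=1-\varepsilon$, and standard elliptic regularity ([MS, App. B.4], [S1, §2]):

> **(E)** If $J$ is $C^2$ and $p>2$, every $J$-holomorphic map of class $W^{1,p}_{\rm loc}$ is $C^2$. A family of $J$-holomorphic spheres with images in a compact set and with $\|df\|_{L^p}$ bounded is bounded in $C^2$.

Constants are independent of $\mathbf r$. They are independent of $j$ because $u$ is periodic.

Choose a Euclidean ball about each node, so small that $J(c)+J(c')$ is invertible for all $c,c'$ in it. Choose $\rho$ so that the discs $\{|x|\le2\rho\}$ and $\{|y|\le2\rho\}$ in the spheres are disjoint, avoid $z_*$, and are mapped by $u$ into the concentric ball of one tenth the radius. We call them *the discs*.

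Throughout, $f=\exp_u\xi$ with $\|\xi\|\le\eta_0$, where $\eta_0$ is small and fixed, and $r<\rho$. On the discs $f=u+\xi$ in the chart, and all maps formed below stay in the chosen balls.

### 3.1. The nodal equation

Let $Y$ be the Banach space of bounded sequences in $L^p(\mathbb P^1,\Lambda^{0,1}\otimes u_j^*TM)$. Write $\bar\partial_Jf=\frac12(df+J(f)\,df\circ i)$.

For a 1-form $\beta$ with values in $f^*TM$, define $\Pi\beta$ by parallel transport back to $u$ along $\exp_u(t\xi)$, followed by taking the $(0,1)$-part for $J(u)$. On the discs the transport is trivial, so there $\Pi$ is a fixed pointwise projection.

Suppose that, after transport, $\beta$ is antilinear for a complex structure $J'$. Then $\Pi\beta=0$ gives $J(u)\beta=\beta\circ i=-J'\beta$. Hence
$$\Pi\beta=0\ \Longrightarrow\ \beta=0\qquad\text{whenever }J(u)+J'\text{ is invertible.}\tag{4}$$
By our choices, this applies to each antilinear form below.

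Put $F_0(\xi)=(\Pi\bar\partial_Jf_j)_j\in Y$. By (4), its zeros are the $J$-holomorphic chains. We have $F_0(0)=0$ and $dF_0(0)=D:=(D_j)$.

In local trivializations, $F_0(\xi)=B_0(z,\xi)+B_1(z,\xi)\nabla\xi$, where $B_0$ and $B_1$ have two bounded continuous derivatives in $\xi$. So, pointwise,
$$|(dF_0(\xi)-D)\zeta|\le C\big(|\xi||\zeta|+|\nabla\xi||\zeta|+|\xi||\nabla\zeta|\big).$$
Since $W^{1,p}\subset L^\infty$, it follows that
$$\|dF_0(\xi)-D\|\le C\|\xi\|.\tag{5}$$

Let $\operatorname{ev}\xi=(\xi_{Nk}(z_*))_k$. The operator
$$L=(D,\operatorname{ev}):X\to Y\times\ell^\infty(\mathbb Z,T_{m_*}M)$$
is onto. Indeed, first solve the equations for the $D_j$ separately, with a uniform bound. Then use (T) to correct the mismatches at the nodes and the values at $z_*$.

### 3.2. The glued equation

Fix a smooth cutoff $\chi$ with values in $[0,1]$, equal to $1$ on $\{|x|\le\rho\}$ and supported in $\{|x|<2\rho\}$. At the $j$-th node put $s=r_j$, and define
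$$h(x)=f^-(s^2/x)-q,\qquad g=f^++\chi h\qquad\text{for } s\le|x|\le2\rho .$$
Make the symmetric definitions on the $y$-disc.

Define $f^\#:\mathbb C^*\to M$ on $A_j$ to be $g$ inside the discs and $f_j(z_j)$ outside them. On the neck $\{|x|,|y|\le\rho\}$, the formulas from both sides read
$$f^\#=f^+(x)+f^-(y)-q.\tag{6}$$
Hence $f^\#$ is well defined and of class $W^{1,p}_{\rm loc}$.

Let $\bar\partial_q=\frac12(d+J(q)\,d\circ i)$ be the constant-coefficient operator obtained by freezing $J$ at the node $q$ of $f$. On each *whole sphere* define an $L^p$ form $\Phi$ by
$$\Phi=\begin{cases}\bar\partial_qf^+&\text{for } |x|<s,\\[2pt] \bar\partial_Jg-\chi\,\bar\partial_qh&\text{for } s<|x|\le2\rho,\end{cases}$$
symmetrically on the $y$-discs, and by $\Phi=\bar\partial_Jf_j$ outside the discs. Set
$$F_{\mathbf r}(\xi)=\Pi\Phi .$$

**Lemma 1.** *If $F_{\mathbf r}(\xi)=0$, then $f^\#$ is $J$-holomorphic.*

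*Proof.* By (4), $\bar\partial_qf^-=0$ on $\{|y|<s\}$. The map $x\mapsto s^2/x$ is holomorphic, so $\bar\partial_qh=0$ for $|x|>s$. The same holds with $x$ and $y$ exchanged. Thus $\Phi=\bar\partial_Jf^\#$ almost everywhere on every $A_j$, and (4) gives $\bar\partial_Jf^\#=0$. ∎

### 3.3. The estimate

**Lemma 2.** *Let $P=F_{\mathbf r}-F_0$.*

(a) *$P$ maps $\{\|\xi\|\le\eta_0\}$ to $Y$ with Lipschitz constant at most $Cr^{1-\varepsilon}$.*

(b) *If $\sup_j\|df_j\|_\infty\le K$, then $\|P(\xi)\|\le C_K\,r^{1+\varepsilon}$.*

*Proof.* $P$ vanishes outside the discs, and each sphere contains two discs. By symmetry it suffices to estimate $\Phi-\bar\partial_Jf^+$ on one $x$-disc.

Write $J(c)-J(c')=G(c,c')[c-c']$, where $G(c,c')=\int_0^1dJ(c'+t(c-c'))\,dt$. Since $J$ is $C^2$, the function $G$ is bounded and Lipschitz. For $|x|<s$, the form $2(\Phi-\bar\partial_Jf^+)$ equals
$$T_1=G(q,f^+)[q-f^+]\;df^+\circ i .$$
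For $|x|>s$, substituting $dg=df^++\chi\,dh+h\,d\chi$ shows that it equals $T_2+T_3+T_4$, where
$$\begin{aligned}T_2&=G(g,f^+)[\chi h]\;df^+\circ i,\\ T_3&=\chi\,G(g,q)[g-q]\;dh\circ i,\\ T_4&=h\,d\chi+J(g)h\,d\chi\circ i .\end{aligned}$$
The essential feature is that $dh$ occurs only multiplied by $g-q$.

(a) The pair $\phi=(f^+,f^-)$ lies in the space of pairs of $W^{1,p}$ maps on the disc that agree at $0$. It is bounded, and depends on $\xi$ in an affine, Lipschitz way. The quantities $q$, $h$ and $g$ are *linear* in $\phi$.

Morrey's inequality gives $|f^\pm(x)-q|\le C|x|^\alpha\|\phi\|$. For $|x|\ge s$ we have $|s^2/x|\le s\le|x|$, and therefore
$$|h|\le Cs^\alpha\|\phi\|,\qquad |g-q|\le C|x|^\alpha\|\phi\| .$$
Under $y=s^2/x$ we have $|x||dh|=|y||df^-|$, and the measure $dA/|x|^2$ is preserved. As $\alpha p=p-2$, this gives
$$\int_{s<|x|<2\rho}|x|^{\alpha p}|dh|^p\,dA\le\int_{|y|<s}|y|^{\alpha p}|df^-|^p\,dA\le s^{\alpha p}\|\phi\|^p .$$

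So each term is built from a coefficient ($G$, $J(g)$ or $1$, possibly times $\chi$) and the two factors listed below. Apart from the fixed form $d\chi$, these factors are linear in $\phi$, with the operator norms shown.

| Term | Factor in $L^\infty$ | Norm | Factor in $L^p$ | Norm |
|---|---|---|---|---|
| $T_1$ | $q-f^+$ on $\lvert x\rvert<s$ | $O(s^\alpha)$ | $df^+$ | $O(1)$ |
| $T_2$ | $h$ | $O(s^\alpha)$ | $df^+$ | $O(1)$ |
| $T_3$ | $\lvert x\rvert^{-\alpha}(g-q)$ | $O(1)$ | $\lvert x\rvert^{\alpha}dh$ | $O(s^\alpha)$ |
| $T_4$ | $h$ | $O(s^\alpha)$ | $d\chi$ | fixed |

The coefficients are bounded Lipschitz functions of $\phi$ with values in $L^\infty$. Changing one factor at a time, we see that each term has size and Lipschitz constant $O(s^\alpha)$ as a map into $L^p$.

(b) Now $|f^\pm(x)-q|\le C_K|x|$. For $|x|\ge s$ we get
$$|h|\le C_K\frac{s^2}{|x|},\qquad |dh|\le C_K\frac{s^2}{|x|^2},\qquad |g-q|\le C_K|x| .$$
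Hence every term is bounded pointwise by $C_K\min(s,s^2/|x|)$. Since $p>2$, the $L^p(\mathbb C)$ norm of this function is a constant times $s^{1+2/p}=s^{1+\varepsilon}$. ∎

### 3.4. Proof of (A) and (B)

By the open mapping theorem there is $\kappa$ such that every $\omega$ has an $L$-preimage of norm at most $\kappa\|\omega\|$. Let $H$ be either $(F_0,\operatorname{ev})$ or $(F_{\mathbf r},\operatorname{ev})$ with $r\le\eta$. By (5) and Lemma 2(a), if $\eta$ is small then
$$\operatorname{Lip}(H-L)\le C(\eta+\eta^{1-\varepsilon})\le\frac1{2\kappa}\qquad\text{on }\{\|\xi\|\le2\eta\}.$$
Graves' form of Newton iteration [Gra] now gives:

> $(*)$ If $\|\xi\|\le\eta$ and $2\kappa\|\omega-H(\xi)\|\le\eta$, then $H(\xi')=\omega$ for some $\xi'$ with $\|\xi'-\xi\|\le2\kappa\|\omega-H(\xi)\|$.

To see this, start at $\xi^0=\xi$. Let $\xi^{n+1}-\xi^n$ be an $L$-preimage of the error $\omega-H(\xi^n)$, of norm at most $\kappa$ times that of the error. The next error is $(H-L)(\xi^n)-(H-L)(\xi^{n+1})$, which is at most half as large. So the iterates stay in the ball and converge to the required $\xi'$.

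For (A), write $m_k=\exp_{m_*}w_k$ with $|w_k|\le\delta$. Apply $(*)$ with $H=(F_0,\operatorname{ev})$, $\xi=0$ and $\omega=(0,(w_k))$.

For (B), let $f=\exp_u\xi$ be the given chain, so that $F_0(\xi)=0$. By (E), the $df_j$ are bounded by a constant $K$ valid for all holomorphic chains in the $\eta_0$-ball. Lemma 2(b) gives $\|F_{\mathbf r}(\xi)\|\le Cr^{1+\varepsilon}$.

After decreasing $\eta$, we may apply $(*)$ with $H=(F_{\mathbf r},\operatorname{ev})$ and $\omega=(0,\operatorname{ev}\xi)$. This yields $\xi'$ with
$$F_{\mathbf r}(\xi')=0,\qquad \operatorname{ev}\xi'=\operatorname{ev}\xi,\qquad \|\xi'-\xi\|\le Cr^{1+\varepsilon}.$$
By Lemma 1, $v=(\exp_u\xi')^\#$ is $J$-holomorphic. It satisfies (1), because $z_*$ lies outside the discs. From the definition of $\#$,
$$d(v,f^\#)\le C\sup_j\|\xi'_j-\xi_j\|_\infty\le Cr^{1+\varepsilon}.$$
With (6) this gives (2). With $|h|\le Cs^2/|x|$ and its counterpart on the $y$-discs, it gives (3). ∎

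### 3.5. Proof of (C)

Suppose the statement fails for some $\theta$. Take a sequence of counterexamples $v(z)=v(z')$ with $\eta'\to0$. The coordinates $z_j$ on the $A_j$, with $j$ taken modulo $N$, send $z$ and $z'$ to points of the compact nodal cycle. Pass to a subsequence along which these converge, to $\sigma$ and $\sigma'$.

By (3), $u(\sigma)=u(\sigma')$, so $\sigma=\sigma'$. The circles $A_{j-1}\cap A_j$ have round length $O(r)$, so this already proves the assertion about the round metric.

If $\sigma$ is not a node, then $z\in A_j$ and $z'\in A_{j+Nk}$ for some $j,k$. Hence
$$r^{2Nk}z'/z=z_{j+Nk}(z')/z_j(z)\to1,$$
a contradiction.

If $\sigma$ is a node, then $z$ and $z'$ lie in necks whose indices differ by some $Nk$. Their coordinates $(x,y)$ and $(x',y')$ tend to $0$, and
$$r^{2Nk}z'/z=x'/x=y/y' .$$
By (E) and Arzelà–Ascoli, $f_j\to u_j$ in $C^1$, uniformly in $j$. The nodes of $f$ are within $o(r)$ of those of $u$, and $|x|+|y|\ge2r$. So (2) gives
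$$v(z)=u(\sigma)+ax+by+o(|x|+|y|),$$
and likewise for $z'$. Since $a$ and $b$ are independent, $v(z)=v(z')$ implies
$$|x-x'|+|y-y'|=o(|x|+|y|+|x'|+|y'|),$$
and so the left side is $o(|x|+|y|)$. Divide by the larger of $|x|$ and $|y|$. Along a subsequence, $x'/x\to1$ or $y'/y\to1$, again a contradiction. ∎

## 4. The hypothesis and the two corrections

Nothing in this section is used in the proof.

### When (T) holds

Gournay assumes regularity, and that evaluation at $z_*$ maps $\ker D_0$ onto $T_{m_*}M$. The proof of [G, Lemma 4.3] extends these elements of $\ker D_0$ by zero to the neighbouring spheres, which requires them to vanish at $0$ and $\infty$. When they can be so chosen, (T) holds: solve the conditions at the nodes, then correct the values at $z_*$.

Condition (T) also holds if $J$ is integrable, all $u_j$ are free, and some $u_j$ with $j\notin N\mathbb Z$ is very free. Choose the $\xi_{Nk}$ first, solve the node conditions successively in both directions, and close up on the very free spheres. This covers cycles of lines in $\mathbb P^n$.

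Conversely, for a regular chain, *(T) is necessary for (A)*. Given $\|w\|\le1$, apply (A) to $m_k=\exp_{m_*}(tw_k)$. We get $\xi=O(t)$ with $\operatorname{ev}\xi=tw$, and $D\xi=O(t^2)$ by (5). Regularity makes $D:X\to Y$ onto, so $\xi/t$ is within $O(t)$ of some $\zeta\in\ker D$. For a fixed small $t$ we have $\|\zeta\|\le C$ and $\|\operatorname{ev}\zeta-w\|\le\frac12$. Iterating shows that $\operatorname{ev}$ maps $\ker D$ onto $\ell^\infty$. Together with regularity, this is (T).

### The separate hypotheses do not suffice

Let $U\subset\mathbb P^2$ be a thin open neighbourhood of a triangle of lines, which deformation retracts onto the triangle. In the universal cover $\widetilde U$, the triangle lifts to an infinite chain of lines. A generator $\gamma$ of the deck group shifts this chain by three. Put
$$M=(\widetilde U\times\mathbb C)\big/\big((o,c)\sim(\gamma o,8c)\big),$$
and let $u$ be the triangle in the zero section. Here $N=3$, the cycle is embedded, and the branches at each node are not tangent.

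Every holomorphic sphere in $M$ lifts to some $\widetilde U\times\{c\}$. Along it, $TM$ is the sum of the pullback of $T\mathbb P^2$ and a trivial line bundle, and so is globally generated. Thus every linearized operator is onto, and so is evaluation of its kernel at any point.

The node conditions can also be solved. On a line, $T\mathbb P^2=\mathcal O(2)\oplus\mathcal O(1)$, whose sections take arbitrary values at $0$ and $\infty$. On the trivial summand, use the periodic frame $2^j\partial_c$ along the $j$-th line. The mismatch map is then
$$(c_j)\mapsto(c_j-\tfrac12c_{j-1}),$$
which is invertible on $\ell^\infty$. So all the hypotheses printed in [G, Theorem 4.1] hold.

Now let $r\le\frac12$ be small, and let $v:\mathbb C^*\to M$ be holomorphic and uniformly close to $u_j(z_j)$ on each $A_j$. Then $v$ lifts to $\widetilde U\times\mathbb C$, close to the lifted chain. Its last coordinate is a holomorphic function $c(z)$ with $|c|\le C2^j$ on $A_j$. In particular $c\to0$ as $z\to0$.

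For $j\ge1$ we have $|z|\ge4^{j-1}$ on $A_j$, so $c=o(|z|)$ at infinity. By Liouville's theorem, $c\equiv0$. Hence $v$ lies in the zero section, and its values cannot be prescribed freely in any neighbourhood of $m_*$.

### The extra terms in (3) cannot be dropped

Take all $m_k=m_*$ and all $r_j=r$. As printed, R3 then says that $d(v,u_j(z_j))\le Cr^{1+\varepsilon}$ on all of $A_j$. The point $x=y=r$ lies in both $A_{j-1}$ and $A_j$, so this would force $u^+(r)-u^-(r)=O(r^{1+\varepsilon})$. But
$$u^+(r)-u^-(r)=(a-b)r+O(r^2),$$
and $a\ne b$ when the branches are not tangent.
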